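# A short proof of Pakovich's lower bounds for genera of fiber products

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Riemann surface $X$ covering a fixed surface $C$, put $\gamma(X)=(g(X)-1)/\deg(X\to C)$. As a function on field extensions, $\gamma$ is monotone and submodular. We prove this directly from the Riemann–Hurwitz formula. Pakovich's lower bound for the genus of an irreducible fiber product then follows from Hurwitz's automorphism theorem by one chain of inequalities. The same chain proves and improves his bounds for reducible fiber products. For a tame rational function of degree $n$, it replaces the factor $n!$ by $n(n-1)$.

## 1. Introduction

All Riemann surfaces are compact and connected, and all maps between them are holomorphic and non-constant. Fix maps
$$P:R\to C,\qquad W:T\to C,\qquad m=\deg P,\quad n=\deg W .$$
A *component* of their fiber product is the desingularization of an irreducible component of the curve $\{(r,t)\in R\times T: P(r)=W(t)\}$. Genus always means geometric genus. Let $N\to C$ be the Galois closure of $W$, called its normalization in [P5].

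The main theorem of [P5] is the following. It is shown there to be sharp.

**Theorem 1** (Pakovich [P5, Theorem 1.1]). *If the fiber product of $P$ and $W$ has a unique component $E$, and $g(N)>1$, then*
$$g(E)\ \ge\ (g(R)-1)(n-1)+1+\frac{m}{84}.$$

### Known proofs

I know of two proofs, both due to Pakovich. The first treats rational functions [P2], and was extended to the case $C=\mathbb P^1$ in [P3, Theorem 3.1]. The second, in [P5], treats the general case and was presented as a simplification of the first. Both use four steps.

1. Attach to a map its ramification orbifold, defined by least common multiples of local degrees.
2. Relate the Euler characteristic of this orbifold to that of the Galois closure. This uses the description of the Galois closure as a component of a fiber power, together with the ramification of fiber products (Abhyankar's lemma).
3. Bound the orbifold Euler characteristic for $E\to R$ by counting critical values.
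4. Compare $E\to R$ with $T\to C$. The first proof uses the theory of minimal holomorphic maps between orbifolds [P1]. The second uses a lifting lemma for fiber powers.

Fried [F] studies the reducible case through Nielsen classes. The recent paper [P6] extends the orbifold tools to topological branched covers.

### What is new

Section 2 proves Theorem 1 in full without determining the ramification of any Galois closure or fiber product. Steps 1–3 are replaced by one inequality for the compositum of two fields. Step 4 becomes an inclusion of fields, proved in two sentences. The proof uses no orbifolds, monodromy, fiber powers or Abhyankar's lemma, and it needs no separate argument for $n=1$.

Passing to Galois closures and applying Hurwitz's theorem is Pakovich's idea. The inequality for composita is classical in substance: it is a geometric form of the fact that the different of a compositum divides the product of the differents (see [T]). We prove it from scratch. Our contribution is to apply it to the conjugates of $E$, one at a time.

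One may also stop after any number $j$ of conjugates, and this gives a stronger theorem. Say that $W$ satisfies $(H_j)$ if every irreducible component of
$$\{(t_1,\dots,t_j)\in T^j:\ W(t_1)=\dots=W(t_j)\}$$
that is not contained in a diagonal $t_a=t_b$, $a\ne b$, has genus at least $2$. Put
$$M_j=\binom nj\min(j!,\,84).$$

**Theorem 2.** *Let $E$ be any component of the fiber product of $P$ and $W$, and let $k$ be the degree of $E\to R$. If $1\le j\le k$ and $W$ satisfies $(H_j)$, then*
$$g(E)\ \ge\ 1+\frac kj\left((j-1)(g(R)-1)+\frac{m}{M_j}\right).$$
*The inequality is strict if $j=k\ge2$ and $g(R)=0$.*

Theorems 1.2 and 1.3 of [P5] are the case $j=k$, with $n(n-1)\cdots(n-k+1)$ in place of $M_k$. That number equals $M_k$ for $k\le 4$, and is larger by the factor $k!/84$ for $k\ge5$.

A rational function is called *tame* if it satisfies $(H_2)$. The case $j=2$ gives the following.

**Corollary 3.** *Let $A$ be a tame rational function of degree $n$, and let $B$ be a rational function of degree $m$. Let $E$ be a component of $A(x)=B(y)$ that is not a graph $x=S(y)$ with $S$ rational and $B=A\circ S$. Then*
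$$g(E)\ \ge\ 1-\frac n2+\frac{m}{n(n-1)}.$$
*Moreover, $g(E)\ge2$ whenever $m>n(n-1)$.*

The best earlier bound I know is $g(E)>2-n+m/n!$ [P5, Theorem 1.4], which improved a bound of [P4]. It yields $g(E)\ge 2$ only for $m\ge(n-1)\,n!$.

## 2. Proof of Theorem 1

We use the Riemann–Hurwitz formula and Hurwitz's theorem that a Riemann surface of genus $g>1$ has at most $84(g-1)$ automorphisms.

We also use the standard dictionary between Riemann surfaces and function fields, and denote a surface and its field of meromorphic functions by the same letter. Thus a map $Z\to X$ of degree $d$ is an inclusion $X\subseteq Z$ with $[Z:X]=d$. All function fields are finite extensions of $C$ inside a fixed algebraic closure $\Omega$. The field of a component $E$ of the fiber product is generated by its subfields $R$ and $T$, so $E=RT$.

Put
$$\gamma(X)=\frac{g(X)-1}{[X:C]}.$$
For $X\subseteq Z$ and a point $z$ of $Z$, let $e_X=e_X(z)$ be the local degree of $Z\to X$ at $z$. The Riemann–Hurwitz formula reads
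$$\gamma(Z)-\gamma(X)=\frac1{2[Z:C]}\sum_{z}\bigl(e_X(z)-1\bigr).\tag{1}$$
In particular, $\gamma$ is monotone: $X\subseteq Z$ implies $\gamma(X)\le\gamma(Z)$.

**Lemma.** *If $X$ and $Y$ contain $R$, then $\gamma(XY)\le\gamma(X)+\gamma(Y)-\gamma(R)$.*

*Proof.* Let $Z=XY$. By (1), it suffices to show that at every point $z$ of $Z$,
$$(e_X-1)+(e_Y-1)\le e_R-1 .\tag{2}$$
Both $e_X$ and $e_Y$ divide $e_R$. If both are proper divisors, then $e_X+e_Y\le e_R$, and (2) holds.

Otherwise, say $e_X=e_R$. Then $X\to R$ is locally invertible at the image of $z$, so near $z$ the map $Z\to X$ factors through $Z\to Y\to R$. Hence every function in $X$, and therefore every function in $XY=Z$, is near $z$ the pullback of a meromorphic germ on $Y$. Its order at $z$ is thus divisible by $e_Y$. Taking a function with a simple zero at $z$ gives $e_Y=1$, and (2) holds again. ∎

Let $E_1,\dots,E_j$ be images of $E$ under embeddings into $\Omega$ over $R$. Each has $\gamma(E_i)=\gamma(E)$, so applying the Lemma $j-1$ times gives
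$$\gamma(E_1\cdots E_j)\le j\,\gamma(E)-(j-1)\,\gamma(R).\tag{3}$$

*Proof of Theorem 1.* Since $E$ is the only component, $[E:R]=n$. Let $E_1,\dots,E_n$ be the images of the $n$ embeddings of $E$ into $\Omega$ over $R$. As $E=RT$, their restrictions to $T$ are distinct, so they are all $n$ embeddings of $T$ over $C$. Hence $N\subseteq E_1\cdots E_n$.

Hurwitz's theorem gives $[N:C]=|\mathrm{Gal}(N/C)|\le84(g(N)-1)$. By monotonicity and (3),
$$\frac1{84}\ \le\ \gamma(N)\ \le\ \gamma(E_1\cdots E_n)\ \le\ n\,\frac{g(E)-1}{nm}-(n-1)\,\frac{g(R)-1}{m}.$$
Multiply by $m$. ∎

The proof of the main theorem is now complete. The next section is needed only for the extensions.

## 3. Arbitrary components

*Proof of Theorem 2.* Let $E_1,\dots,E_k$ be the images of the $k$ embeddings of $E$ into $\Omega$ over $R$. As before, these embeddings restrict to distinct embeddings $\tau_1,\dots,\tau_k$ of $T$ over $C$. In place of $N$ we use
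$$D=\tau_1(T)\cdots\tau_j(T)\ \subseteq\ E_1\cdots E_j .$$

The embeddings $\tau_1,\dots,\tau_j$ correspond to $j$ distinct maps $D\to T$ over $C$. The resulting map $D\to T^j$ is birational onto its image, because the fields $\tau_i(T)$ generate $D$. This image is a component of the curve in $(H_j)$, and it lies in no diagonal. Hence $g(D)\ge2$.

The group $G=\mathrm{Gal}(N/C)$ permutes the $n$ embeddings of $T$ over $C$. Let $G_0$ and $G_1$ be the pointwise and setwise stabilizers of $\{\tau_1,\dots,\tau_j\}$. Then $D$ is the fixed field of $G_0$, and $[G:G_1]\le\binom nj$. The group $G_1/G_0$ acts faithfully both on $\{\tau_1,\dots,\tau_j\}$ and on $D$. By Hurwitz's theorem,
$$[D:C]=[G:G_0]\le\binom nj\min\bigl(j!,\ 84(g(D)-1)\bigr)\le M_j\,(g(D)-1).$$
Monotonicity and (3) now give
$$\frac1{M_j}\ \le\ \gamma(D)\ \le\ \gamma(E_1\cdots E_j)\ \le\ j\,\frac{g(E)-1}{km}-(j-1)\,\frac{g(R)-1}{m}.\tag{4}$$
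Multiplying by $km/j$ gives the stated bound.

Finally, suppose $j=k\ge2$ and $g(R)=0$. The $k$ conjugates of a primitive element of $E/R$ have their sum in $R$, so $E_1\cdots E_k=E_1\cdots E_{k-1}$. Also $\gamma(E)\ge-1/(km)>-1/m=\gamma(R)$. Applying (3) to $k-1$ conjugates, we get
$$\gamma(E_1\cdots E_k)\le(k-1)\gamma(E)-(k-2)\gamma(R)<k\gamma(E)-(k-1)\gamma(R).$$
So the last inequality in (4) is strict. ∎

*Proof of Corollary 3.* Take $W=A$ and $P=B$, so that $T=\mathbb C(x)$ and $R=\mathbb C(y)$. Let $k=[E:R]$. If $k=1$, then $x=S(y)$ on $E$ for a rational function $S$, and $B=A\circ S$. This case is excluded, so $2\le k\le n$.

Since $M_2=n(n-1)$, Theorem 2 with $j=2$ gives
$$g(E)\ \ge\ 1+\frac k2\left(\frac{m}{n(n-1)}-1\right).$$
The right side is at least $1-\frac n2+\frac m{n(n-1)}$, and it exceeds $1$ when $m>n(n-1)$. ∎

Corollary 3 contains [P5, Theorem 1.4]. Indeed, a function of degree $2$ is not tame, since the off-diagonal component of $A(x)=A(y)$ is the graph of an involution. So $n\ge3$ in the corollary, and then $1-n/2>2-n$ and $n(n-1)\le n!$.
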